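\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title[Multisecants of Jacobian Kummer varieties]{Multisecants of Jacobian Kummer varieties and fibers of the Gauss map}
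\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auffarth, Codogni and Salvati Manni described the trisecants of the theta divisor of a Jacobian by means of the Gauss map, using that every trisecant comes from Fay's formula. For every $\ell$ and every curve of gonality at least $(5\ell)^{12}$, we classify the $\ell$-secants of the Kummer variety: they correspond to linear relations among the minors of a symmetric matrix. Gunning's formula gives all of them for $\ell\le5$, but not for $\ell=6$. We deduce an extension of the theorem on the Gauss map to all $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$ with canonical bundle $K$. A theta characteristic $\kappa$ identifies the Jacobian $J(C)$ with $\Pic^{g-1}(C)$, and a symmetric theta divisor $\Theta$ with the locus of effective classes. The Kummer map
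$$\Km\colon \Pic^{g-1}(C)\to\mathbb{P}^{2^g-1}$$
given by $|2\Theta|$ has fibers $\{L,L'\}$, where $L'=K\otimes L^{-1}$. We say that $L_1,\dots,L_\ell$, with $\ell\ge3$, form an \emph{$\ell$-secant} if their Kummer images are minimally dependent: they are linearly dependent, but any $\ell-1$ of them are independent.

At a smooth point $L$ of $\Theta$, the Gauss map $\G\colon\Theta^{sm}\to|K|$ is the sum of the unique divisors in $|L|$ and $|L'|$. If $\G(L)=\sum n_xx$ and $|L|=\{\sum l_xx\}$, then $L$ has multiplicity $\prod\binom{n_x}{l_x}$ in its fiber \cite[Proposition 4.7]{ACSM}. Call $L$ \emph{balanced} if $|2l_x-n_x|\le1$ for all $x$. In a fiber that contains balanced points, these are exactly the points of highest multiplicity. Let $\cB_\ell\subset|K|$ consist of the divisors with at most $2\ell-2$ points of odd multiplicity.

The main theorem of Auffarth, Codogni and Salvati Manni \cite{ACSM} says that the smooth points of a trisecant contained in $\Theta$ are points of highest multiplicity of a single fiber of $\G$, over a two dimensional part of $\cB_3$. It also gives a converse for generic such fibers. The proof uses that all trisecants come from Fay's formula \cite{F}; see \cite[Theorem 4.3]{ACSM} and the references there. For $\ell\ge4$, both \cite[Section 5]{ACSM} and its generalization by Auffarth and Rahausen \cite{AR} treat the multisecants given by Gunning's formula \cite{Gu}, and it is left open in \cite{ACSM} whether there are others.

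We determine all multisecants when the gonality is large. A \emph{pair of order $k$} consists of an effective divisor $D$ of degree $2k$ and a line bundle $M$ with $M^2(D)\cong K$. A \emph{half} of $D$ is a divisor $0\le E\le D$ of degree $k$ that is disjoint from $D-E$. Writing $D=x_1+\dots+x_{2k}$, we regard a half as a subset of $\{1,\dots,2k\}$. Let $X$ be the generic symmetric matrix of size $2k$. For a $k$-subset $I$, let $[I]$ be the minor of $X$ with rows $I$ and columns $I^c$.

For example, let $P=p_1+\dots+p_\ell$ be reduced, let $Q$ be effective of degree $\ell-2$ and disjoint from $P$, and take $D=P+Q$. The points $M(Q+p_i)$ are those of Gunning's formula, with $Q$ allowed to be non-reduced. We call them \emph{Gunning points}, and keep this name if some $L_i$ are replaced by $L_i'$. For $\ell=3$ this is the description of Fay's trisecants in \cite[Section 2]{OPP}.

\begin{theorem}\label{thm:class}
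Let $\ell\ge3$ and $\gon(C)\ge(5\ell)^{12}$. Then $L_1,\dots,L_\ell$ form an $\ell$-secant if and only if
$$L_i=M(E_i)\qquad(i=1,\dots,\ell)$$
for a pair $(M,D)$ of order $k\le\ell-1$ and halves $E_i$ of $D$ whose minors $[E_1],\dots,[E_\ell]$ are minimally dependent. Any one of the $L_i$ determines $(M,D)$. The $L_i$ are Gunning points if and only if $k=\ell-1$. This always holds for $\ell\le5$, and it fails for some $6$-secants.
\end{theorem}

This gives the following extension of the theorem of \cite{ACSM}. The points are not assumed to come from Gunning's formula, and $\G$ is not assumed to be constant on them.

\begin{theorem}\label{thm:gauss}
Let $\ell\ge3$ and $\gon(C)\ge(5\ell)^{12}$.
\begin{enumerate}
\item Suppose that an $\ell$-secant contains one balanced point $L$ with $\G(L)\in\cB_\ell$. Then it is contained in $\Theta$, and all its smooth points are points of highest multiplicity in the fiber of $L$. Among the $\ell$-secants meeting $\Theta^{sm}$, those containing such a point are exactly those with $M$ effective and $D$ reduced. Moreover $\G(L)\in\cB_{k+1}$, and $\cB_{k+1}$ has pure dimension $k$ at $\G(L)$.
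\item Conversely, over every point of $\cB_\ell\setminus\cB_{\ell-1}$, each balanced point lies on an $\ell$-secant.
\item For $\ell\le5$, the $\ell$-secants contained in $\Theta$ are exactly the Gunning points with $M(Q)$ effective. If such a secant meets $\Theta^{sm}$, then $\G$ is constant on it if and only if $M$ is effective, and then its value lies in $\cB_\ell$.
\item Every trisecant contained in $\Theta$ and meeting $\Theta^{sm}$ is as in \textup{(1)}. For every $\ell\ge4$ there is an $\ell$-secant in $\Theta^{sm}$ on which $\G$ is not constant.
\end{enumerate}
\end{theorem}

For $\ell=3$ no gonality hypothesis is needed to obtain the conclusions of \cite{ACSM}. For $\ell\ge4$ the classification needs one: it can fail in gonality $2\ell-4$ (Proposition \ref{prop:ell}). We have not closed the gap between this value and $(5\ell)^{12}$.

Section \ref{sec:minors} constructs the multisecants. Sections \ref{sec:systems} and \ref{sec:mult} prove our main tool, an injectivity theorem for multiplication maps on any curve of large gonality. Theorems \ref{thm:class} and \ref{thm:gauss} are proved in Sections \ref{sec:class} and \ref{sec:gauss}. Section \ref{sec:rem} discusses the bound.

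\section{Preliminaries about minors and construction of multisecants}\label{sec:minors}

We often omit $\otimes$ between line bundles. For $L=\kappa\otimes a$, let $f_L(z)=\theta(z+a)\theta(z-a)$, a section of $2\Theta$ on $\Pic^0(C)$. By the addition formula, a family of points $\Km(L)$ is dependent if and only if the corresponding $f_L$ are.

Let $B$ have degree $n\ge1$, and suppose that $LB$ and $L'B$ are nonspecial. Choose bases $s_1,\dots,s_n$ and $t_1,\dots,t_n$ of their sections, and put
$$\Phi_L=\det(s_\mu t_\nu)\in\Sym^nH^0(KB^2).$$
The determinant is computed in the symmetric algebra. The next lemma is a form of Fay's determinantal identity \cite[Chapter II]{F}.

\begin{lemma}\label{lem:det}
There is a linear map $\rho_B\colon H^0(2\Theta)\to H^0(KB^2)^{\otimes n}$ that sends $f_L$ to a nonzero multiple of $\Phi_L\neq0$ for all such $L$. It is injective if $n\ge g$. For $n=1$ it is restriction to the curve $\{B(-x):x\in C\}$.
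\end{lemma}

\begin{proof}
Let $\alpha\colon C^n\to\Pic^0(C)$ send $(y_\nu)$ to $B(-\sum y_\nu)$. The pullback of the theta divisor $\{\xi:h^0(L\xi)>0\}$ is the degeneracy divisor of $H^0(LB)\to H^0(LB|_{\sum y_\nu})$. This is the divisor of $\det(s_\mu(y_\nu))$ minus the diagonals. Hence pulling back by $\alpha$, and multiplying by the squared equations of the diagonals, sends $f_L$ to a nonzero multiple of $\det(s_\mu(y_\nu))\det(t_\mu(y_\nu))$. Expanding shows that this product is the symmetric tensor corresponding to $\Phi_L$. Finally, $\alpha$ is surjective for $n\ge g$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $(M,D)$ be a pair of order $k\geq1$ on any curve, and let $E_i$ be halves of $D$. If the $[E_i]$ are dependent, so are the $\Km(M(E_i))$. The converse holds if $\Sym^2H^0(A)\to H^0(A^2)$ is injective for general $A$ of degree $g-1+2k$.
\end{proposition}

\begin{proof}
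Take $B$ with $h^1(MB)=0$. Put $W=H^0(M(D)B)$ and $W_0=H^0(MB)$, so that $W/W_0=H^0(M(D)B|_D)$. Extend a basis of $W_0$ by vectors $e_1,\dots,e_{2k}$, with $e_u|_D$ supported at $x_u$. For a half $E$, the space $H^0(M(E)B)$ is spanned by $W_0$ and the $e_u$ with $u\in E$. Note also that $M(E)'=M(D-E)$.

Let $Y$ be the symmetric matrix of products of the basis vectors. Its entries lie in $H^0(K(D)B^2)$, which contains $H^0(KB^2)$. The block $Y_0$ belonging to $W_0$ has nonzero determinant in the symmetric algebra, by the computation in Lemma \ref{lem:det}. Its Schur complement $Y/Y_0$ is symmetric of size $2k$, and
\begin{equation}\label{eq:schur}
\Phi_{M(E)}=\det Y_0\cdot[E](Y/Y_0).
\end{equation}
Taking $\deg B$ large proves the first claim. For the converse take $B$ general of degree $k$. Then $W_0=0$, and by hypothesis $Y$ is a generic symmetric matrix. So $\rho_B$ turns a relation among the $f_{M(E_i)}$ into one among the $[E_i]$.
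\end{proof}

We have $[I]=[I^c]$. Kronecker \cite{Kr} found that $\sum_{p\notin Q}\pm[Q\cup\{p\}]=0$ for each subset $Q$ of size $k-1$. Through Proposition \ref{prop:exist}, Kronecker's relation gives Gunning's formula.

\begin{lemma}\label{lem:comb}
Let $[I_1],\dots,[I_\ell]$ be minimally dependent, with $\ell\ge3$. Then $\ell\ge k+1$, with equality exactly for the minors of a Kronecker relation. Equality holds if $\ell\le5$. There is a minimally dependent set with $k=3$ and $\ell=6$.
\end{lemma}

\begin{proof}
The monomials of $[I_1]$ correspond to the bijections $\sigma\colon I_1\to I_1^c$. The monomial of $\sigma$ occurs in $[I_j]$ exactly when $\sigma(I_1\setminus I_j)=I_j\setminus I_1$. For $j\ne1$ we have $0<a_j<k$, where $a_j=|I_1\setminus I_j|$. So this happens for a fraction $1/\binom{k}{a_j}\le1/k$ of all $\sigma$. Every monomial must cancel, hence $\ell-1\ge k$. In particular Kronecker's relations are minimal for $k\geq2$.

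Suppose $\ell-1=k$. After complementing some sets, $I_j$ arises from $I_1$ by replacing one element $u_j$ by $v_j$, and the conditions $\sigma(u_j)=v_j$ are mutually exclusive. Thus all $u_j$ agree or all $v_j$ agree. In either case the minors are those of a Kronecker relation.

For $k\le2$ there are at most three minors. So for $\ell\le5$ it remains to exclude $k=3$, $\ell=5$. Again each $j\ne1$ gives a cell $(u_j,v_j)$ of a $3\times3$ array, and every $\sigma$ meets one of these four cells. By the Frobenius--K\"onig theorem, the cells contain a row or a column, or form a $2\times2$ block. A row or column gives a relation among four of the minors, contrary to minimality. A block gives, after renumbering, the minors $[123]$, $[234]$, $[235]$, $[134]$, $[135]$. The monomial $X_{13}X_{46}X_{25}$ occurs only in $[234]$, a contradiction.

Finally, eliminate $[123]$ from the Kronecker relations for $Q=\{1,3\}$ and $Q=\{2,3\}$. This gives a relation among the six minors whose partitions separate $1$ from $2$. Every Kronecker relation involves a partition that does not separate them, so no proper subset is dependent.
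\end{proof}

\section{Sections of general twists}\label{sec:systems}

The arguments here adapt Mumford's method for bounding regularity \cite[Lecture 14]{M1} to sheaves that are continuously globally generated in the sense of Pareschi and Popa \cite{PP}. The point is that the bounds do not involve $g$.

Let $q\colon C\times C\to C_2$ be the map to the symmetric square. For a line bundle $B$ on $C$, let $T_B$ be the line bundle on $C_2$ with $q^*T_B=B\boxtimes B$ and $H^0(T_B)=\Sym^2H^0(B)$. For a sheaf $\cV$ on $C$ or on $C_2$, write $\cV\tw{B}$ for $\cV\otimes B$ or $\cV\otimes T_B$ respectively. If $\cV$ is torsion free, an effective divisor $Z$ on $C$ gives an inclusion $\cV\tw{B(-Z)}\subset\cV\tw{B}$.

A \emph{system of degree $m$} in a vector bundle $\cV$ is an algebraic family of subspaces $R(B)\subset H^0(\cV\tw{B})$ of constant dimension, indexed by a dense open set $U\subset\Pic^m(C)$. The sheaf it \emph{generates} is the sum of the images of the maps $R(B)\otimes\cO\tw{B^{-1}}\to\cV$. For $\deg B=n>m$ put
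$$R(B)=\sum_{Z\in C_{n-m},\ B(-Z)\in U}R(B(-Z))\ \subset H^0(\cV\tw{B}).$$
Neither sum changes if its index set is replaced by a Zariski dense subset. Let $h_R(n)=\dim R(B)$ for general $B$ of degree $n$, with $h_R(n)=0$ for $n<m$.

\begin{lemma}\label{lem:curve}
Let $R$ be a system of degree $m$ on $C$ that generates a sheaf $\cF$ of rank $r\ge1$. Put $e(n)=\chi(\cF)+rn-h_R(n)$.
\begin{enumerate}
\item $h_R(n)-h_R(n-1)\ge\min(r,n-m+1)$ for $n\ge m$.
\item From $n=m+r-1$ on, $e(n)$ is nonnegative, decreases strictly until it reaches $0$, and then stays $0$.
\item $-\chi(\cF)\le r(m-1)+\binom r2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For general $B$ of degree $n\ge m$, let $\cF_B\subset\cF$ be the saturation of the image of $R(B)\otimes B^{-1}$, and let $d_n$ be its rank. Then $1\le d_n\le d_{n+1}$. If $d_n=d_{n+1}$, then
$$\cF_B=\cF_{B(x)}=\cF_{B(x-y)}$$
for general $(B,x,y)$. Any two bundles of degree $n$ differ by $g$ such steps, so $\cF_B$ is independent of the general $B$. It therefore contains the generators of $\cF$, and $d_n=r$. Thus $d_n\ge\min(r,n-m+1)$. Evaluation at a general point $x$ has rank $d_n$ on $R(B)$ and kills $R(B(-x))$. This proves (1).

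(2) Choose finitely many $B_j\in U$ such that $\bigoplus R(B_j)\otimes B_j^{-1}\to\cF$ is onto. After a twist by any $B$ of large degree it is onto on sections. So $R(B)=H^0(\cF\otimes B)$, and $e(n)=0$ for $n\gg0$. By (1), $e$ is non-increasing in the stated range, hence nonnegative.

Suppose $e(n+1)=e(n)$ with $n\ge m+r-1$, that is, $h_R(n+1)=h_R(n)+r$. Let $(B,x,y)$ be general with $\deg B=n+1$. Evaluation at $x$ has rank $r$ on $R(B(-y))$ and kills $R(B(-x))$. Counting dimensions gives
$$R(B)=R(B(-x))+R(B(-y)).$$
The same equality follows in degree $n+2$, by applying this one to $B(-z)$ and summing over general $z$. Both summands contain $R(B(-x-y))$, so
$$h_R(n+2)\le2h_R(n+1)-h_R(n)=h_R(n+1)+r.$$
Hence $e(n+2)=e(n+1)$. By induction $e$ is constant from $n$ on, so $e(n)=0$.

(3) By (1), $h_R(m+r-1)\ge\binom{r+1}2$. Now use $e(m+r-1)\ge0$.
\end{proof}

Let $R$ now be a system on $C_2$, generating $\cN\subset\cV$. For general $p\in C$, the restriction $\cN_p$ of $\cN$ to the curve $p+C\cong C$ is a subsheaf of $\cV|_{p+C}$ of the same rank as $\cN$. It is generated by the restricted system $R_p$. We have exact sequences
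\begin{equation}\label{eq:seq}
0\to\cN\tw{B(-p)}\to\cN\tw{B}\to\cN_p\otimes B\to0.
\end{equation}
For general $B$, restriction maps $R(B)$ onto $R_p(B)$ and kills $R(B(-p))$. Therefore
\begin{equation}\label{eq:sum}
h_R(n)\ge\sum_{\nu=m}^nh_{R_p}(\nu).
\end{equation}

We shall mainly take $\cV=\bigoplus_iq_*(A_i\boxtimes A_{i'})$, where all $A_i$ and $A_{i'}$ have degree $g-1$. Then $H^0(\cV\tw{B})=\bigoplus H^0(A_iB)\otimes H^0(A_{i'}B)$. The rule $\phi\mapsto(\phi(x,y),\phi(y,x))$ gives an inclusion
\begin{equation}\label{eq:emb}
q^*\cV\subset\bigoplus_i\big((A_i\boxtimes A_{i'})\oplus(A_{i'}\boxtimes A_i)\big),
\end{equation}
which is an equality off the diagonal $\Delta$. Restricting to $C\times\{p\}$ embeds $\cN_p$ in $\bigoplus(A_i\oplus A_{i'})$. If $q^*\cN$ projects generically isomorphically onto the summands indexed by a set $b$, then taking determinants shows that
\begin{equation}\label{eq:pl}
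(\det\cN_p)^{-1}\otimes\bigotimes_{j\in b}A_j\quad\text{is effective of degree }-\chi(\cN_p).
\end{equation}

\section{Multiplication maps and gonality}\label{sec:mult}

For general curves, the injectivity of symmetric multiplication maps was studied in \cite{T,Ba}. We need a statement valid on every curve of large gonality.

\begin{theorem}\label{thm:mult}
Let $m\ge1$ and $\gon(C)>(72m^2)^2$. Let $A_1,A_2$ have degree $g-1$, and let $B$ be general of degree $m$.
\begin{enumerate}
\item The map $\Sym^2H^0(A_1B)\to H^0(A_1^2B^2)$ is injective.
\item If $H^0(A_1B)\otimes H^0(A_2B)\to H^0(A_1A_2B^2)$ is not injective, then $A_1(Z_1)\cong A_2(Z_2)$ for some effective divisors $Z_1,Z_2$ of degree $m$.
\end{enumerate}
\end{theorem}

For an endomorphism $\gamma$ of $J(C)$, traces and eigenvalues are taken on $H_1(C,\mathbb{R})$. The Rosati transpose $\gamma^*$ is the adjoint of $\gamma$ for a positive definite form. The proof of the next lemma uses an auxiliary function, as in the Schur--Siegel--Smyth trace problem.

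\begin{lemma}\label{lem:end}
Put $\beta=2\gamma\gamma^*-\gamma-\gamma^*$. Then $\tr\beta\ge0$. If $\gamma\ne0,1$, then $\gon(C)\le(3\tr\beta)^2$.
\end{lemma}

\begin{proof}
Since $1+2\beta=(2\gamma-1)(2\gamma-1)^*$, the eigenvalues $\lambda$ of $\beta$ are real and at least $-1/2$. For nonzero $\lambda$ in this range, $|\lambda|\le3(\lambda-\log|\lambda|)$. The product of the nonzero eigenvalues is a nonzero integer, so summing gives
\begin{equation}\label{eq:trace}
\sum|\lambda|\le3\tr\beta.
\end{equation}
If $\beta\ne0$, pull back $|2\Theta|$ by $C\to J(C)\xrightarrow{\beta}J(C)$. This gives a base point free series of positive degree $\tr\beta^2\le(3\tr\beta)^2$.

If $\beta=0$, then $2\gamma-1$ is orthogonal. So the eigenvalues of $\gamma$ other than $1$ have modulus less than $1$. The product of the nonzero ones is a nonzero integer, hence all are $0$ or $1$. Thus $\gamma$ is an orthogonal projector, and it splits $J(C)$ as a polarized abelian variety. As $\Theta$ is irreducible, $\gamma$ is $0$ or $1$.
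\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The kernels of the maps in (2) form a system $R$ of degree $m$ in $q_*(A_1\boxtimes A_2)$. We claim that the sheaf $\cN$ it generates has rank at most $1$.

The claim implies the theorem. If $R\ne0$, both projections in \eqref{eq:emb} are nonzero on $q^*\cN$. So (2) follows from \eqref{eq:pl} and Lemma \ref{lem:curve}(3). For (1) take $A_2=A_1$. A nonzero symmetric element of the kernel forces $m\ge2$. Together with a nonzero alternating tensor, it generates a sheaf of rank $2$.

Suppose then that $\cN$ has rank $2$. Put $\cE=\cN\tw{B}$, with $\deg B=m$. We estimate $\chi(\cE)$ in two ways.

\smallskip\noindent\emph{Step 1: a lower bound.}
Let $\delta=-\chi(\cN_p)$. By \eqref{eq:pl} and Lemma \ref{lem:curve}(3), $0\le\delta\le2m-1$. The function $e$ of $R_p$ satisfies $e(m+1)\le2(m+1)-3$. So Lemma \ref{lem:curve}(2) gives $\sum_{\nu>m}e(\nu)\le m(2m-1)$. For general $B_n$ of degree $n\gg0$, Serre vanishing, \eqref{eq:seq} and \eqref{eq:sum} give
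$$h_R(n)\le\chi(\cN\tw{B_n})=\chi(\cE)+\sum_{\nu=m+1}^n\big(h_{R_p}(\nu)+e(\nu)\big)\le\chi(\cE)+h_R(n)+m(2m-1).$$
Hence $\chi(\cE)\ge-m(2m-1)$.

\smallskip\noindent\emph{Step 2: an upper bound.}
By \eqref{eq:emb}, $q^*\cE\subset\cP_1\oplus\cP_2$, where $\cP_1=A_1B\boxtimes A_2B$ and $\cP_2=A_2B\boxtimes A_1B$. The intersection with $\cP_1$ and the image in $\cP_2$ have finite colength in line bundles $\cP_1(-\Gamma_1)$ and $\cP_2(-\Gamma_2)$, with $\Gamma_j\geq0$. Let $(a_j,b_j)$ be the bidegree of $\Gamma_j$. Restriction to general fibers of the two projections gives $a_1+a_2=b_1+b_2=\delta$.

Let $\gamma_j$ be the endomorphism of $J(C)$ induced by $\Gamma_j$, with $\Delta$ inducing $1$. Let $\beta_j$ be associated with it as in Lemma \ref{lem:end}. The K\"unneth decomposition gives
$$\Gamma_j^2=2a_jb_j-\tr\gamma_j\gamma_j^*,\qquad\Gamma_j\cdot\Delta=a_j+b_j-\tr\gamma_j.$$
Write $q_*\cO=\cO\oplus\eta^{-1}$, so that $q^*\eta=\cO(\Delta)$ and $\chi(q^*\cE)=\chi(\cE)+\chi(\cE\otimes\eta^{-1})$. Since $\eta\cdot(\eta+K_{C_2})=2g-2$, Riemann--Roch on $C_2$ gives
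$$2\chi(\cE)=\chi(q^*\cE)+\tfrac12c_1(q^*\cE)\cdot\Delta-2(g-1).$$
On $C\times C$ we have
\begin{align*}
\chi(\cP_j(-\Gamma_j))&=(m-a_j)(m-b_j)-\tfrac12\tr\gamma_j\gamma_j^*,\\
\tfrac12c_1(\cP_j(-\Gamma_j))\cdot\Delta-(g-1)&=m-\tfrac12(a_j+b_j)+\tfrac12\tr\gamma_j.
\end{align*}
Adding these and using $0\le a_j,b_j<2m$, we get
$$2\chi(\cE)\le2m^2+2m-\tfrac14(\tr\beta_1+\tr\beta_2).$$
With Step 1 this gives $\tr\beta_1+\tr\beta_2\le24m^2$. Lemma \ref{lem:end} and the gonality hypothesis now force $\gamma_1\in\{0,1\}$.

\smallskip\noindent\emph{Step 3: the diagonal.}
Every local section $\phi$ of $\cE$ vanishes on $\Delta$, because the elements of $R$ do. In local trivializations the function $\phi(x,y)+\phi(y,x)$ is symmetric and vanishes on $\Delta$, so it vanishes there to order two. Thus $v_1+v_2$ vanishes doubly on $\Delta$ for every local section $(v_1,v_2)$ of $q^*\cE$. Taking $v_2=0$ gives $\Gamma_1\ge2\Delta$.

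Therefore $\Gamma=\Gamma_1-\gamma_1\Delta$ is effective, contains $\Delta$, and induces the zero endomorphism. The divisors it cuts on general fibers $C\times\{y\}$ are linearly equivalent, have degree less than $2m$, and contain $y$. So $\gon(C)<2m$, a contradiction.
\end{proof}

\section{Classification of multisecants}\label{sec:class}

We now prove Theorem \ref{thm:class}. Since $72\cdot12^2<5^6$, Theorem \ref{thm:mult} applies for all $m\le12\ell^3$. The ``if'' part therefore follows from Proposition \ref{prop:exist}.

For uniqueness, suppose $M(E)=M^*(E^*)$ for halves of two pairs of order at most $\ell-1$. Squaring gives
$$E+(D^*-E^*)\sim E^*+(D-E).$$
These divisors have degree less than $\gon(C)$, so they are equal. Hence $E-(D-E)=E^*-(D^*-E^*)$. Comparing positive and negative parts gives $E=E^*$ and $D=D^*$, so $M=M^*$.

Now let $L_1,\dots,L_\ell$ be an $\ell$-secant. Scale $f_i=f_{L_i}$ so that $\sum f_i=0$. Put $L_{i'}=L_i'$ and
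$$\cH=\bigoplus_{i=1}^\ell q_*(L_i\boxtimes L_{i'}).$$
For general $B$ of degree $1$, write $\rho_B(f_i)=s_it_i$ with $s_i\in H^0(L_iB)$ and $t_i\in H^0(L_i'B)$. The vectors $\phi_B=(s_i\otimes t_i)_i$ span a system $R$ of degree $1$ in $\cH$. In every degree, $R(B)$ is killed by the sum of the multiplication maps to $H^0(KB^2)$. Let $\cN$ be the sheaf generated by $R$.

\smallskip\noindent\emph{Step 1: a group of nearby line bundles.}
By \eqref{eq:emb}, the generic fiber $V$ of $q^*\cN$ carries $2\ell$ coordinate functionals, indexed by $1,1',\dots,\ell,\ell'$. Divide the indices into \emph{blocks}, the connected components of the matroid of these functionals \cite[Chapter 4]{Ox}. Thus $V$ is the direct sum of its projections to the blocks, and two distinct indices of one block lie in a common minimally dependent set. The involution of $C\times C$ shows that $i\leftrightarrow i'$ permutes the blocks.

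Let $S$ be the set of $i\leq\ell$ such that $i$ or $i'$ lies in the block of $1$. Write $\cH=\cH_S\oplus\cH_{S^c}$, and let $\cN_S$, $\cN_{S^c}$ be the projections of $\cN$. Then
\begin{equation}\label{eq:split}
\cN=\cN_S\oplus\cN_{S^c}\quad\text{at the generic point of }C_2.
\end{equation}
The assertion to be proved is unaffected by exchanging $L_i$ and $L_i'$. So we may assume that $S$ is contained in the block of $1$.

Let $i\in S$, $i\ne1$. Take a minimally dependent set containing $1$ and $i$, remove $i$, and extend to a basis $b$ of $V^*$ made of coordinates. Replacing $1$ by $i$ in $b$ gives another basis. By \eqref{eq:pl} and Lemma \ref{lem:curve}(3),
$$L_i=L_1(P_i-Q_i),\qquad P_i,Q_i\ge0,\qquad\deg P_i=\deg Q_i\le\tbinom{2\ell}2<2\ell^2.$$
Set $P_1=Q_1=0$. Choose divisors $P\ge\sum P_i$ and $Q\ge\sum Q_i$ of degree $d=2\ell^3$. Put $A_1=L_1(P)$ and $A_2=L_1'(Q)$. For $i\in S$ we then have
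\begin{equation}\label{eq:common}
L_i=A_1(-G_i),\qquad L_i'=A_2(-G_i'),\qquad G_i+G_i'=G,
\end{equation}
where $G_i$ and $G_i'$ are effective of degree $d$, and $G=P+Q$.

We distinguish two cases.

\emph{Case I.} Multiplication is injective on $H^0(A_1B)\otimes H^0(A_2B)$ for general $B$ of degree $d$. Put $\cV=q_*(A_1\boxtimes A_2)$.

\emph{Case II.} It is not. Theorem \ref{thm:mult}(2) with $m=2d$ gives $A_1(Z_1)\cong A_2(Z_2)$ with $\deg Z_j=2d$. Replace both $A_j$ by this bundle $A$, and add $Z_1$ to each $G_i$ and $Z_2$ to each $G_i'$. Then \eqref{eq:common} holds with a new $G$ and with $d=6\ell^3$. Put $\cV=T_A$.

In both cases, multiplication is injective on $H^0(\cV\tw{B})$ for general $B$ of degree $d$. In Case II this is Theorem \ref{thm:mult}(1) with $m=12\ell^3$. The inclusions \eqref{eq:common}, followed in Case II by symmetrization, define $\psi\colon\cH_S\to\cV$. Scale them so that they induce the same map $K\to A_1A_2=K(G)$ for all $i$. Then $\psi$ is compatible with multiplication.

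\smallskip\noindent\emph{Step 2: $S$ contains every index.}
Let $r\le2\ell-2$ be the rank of $\cN_{S^c}$. Let $\overline R$ be the image of $R$ under $\psi\oplus\mathrm{id}\colon\cH\to\cV\oplus\cH_{S^c}$, and let $B$ be general of degree $d$. If an element of $\overline R(B)$ has second component zero, then its first component is killed by multiplication, so it is zero too. Thus $\overline R(B)$ embeds in $H^0(\cN_{S^c}\tw{B})$.

The sheaf $(\cN_{S^c})_p$ embeds in a sum of $r$ line bundles of degree $g-1$. So its general twist of degree $\nu\geq0$ has at most $r\nu$ independent sections. A general twist of $\cH$ of degree $0$ has no sections. Repeated use of \eqref{eq:seq} gives
$$h_{\overline R}(d)\le r\tbinom{d+1}2.$$
Suppose $\psi(\cN_S)\ne0$. By \eqref{eq:split}, $\overline R$ generates a sheaf of rank at least $r+1$. Lemma \ref{lem:curve}(1) and \eqref{eq:sum} give
$$h_{\overline R}(d)\ge\sum_{\nu=1}^d\sum_{j=1}^\nu\min(j,r+1)\ge(r+1)\tbinom{d+1}2-d\tbinom{r+1}2.$$
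Together these imply $d+1\le r(r+1)<4\ell^2$, which is false.

So $\psi$ kills the $S$-component of every $\phi_B$. Multiplying, we get $\sum_{i\in S}\rho_B(f_i)=0$ for general $B$ of degree $1$. Hence $\sum_{i\in S}f_i=0$, and minimality gives $S=\{1,\dots,\ell\}$.

\smallskip\noindent\emph{Step 3: the pair $(M,D)$.}
Let $B$ be general of degree $d$. The bundles $A_j(-G)B$ have degree $g-1$ and no cohomology, so $H^0(A_jB)\cong H^0(A_jB|_G)$. Powers of local parameters give bases of these spaces, indexed by the pairs $(x,\nu)$ with $0\le\nu<G(x)$. Here $G(x)$ is the multiplicity of $x$ in $G$. In Case II we use the same basis twice.

Let $Y$ be the matrix of products of the two bases. It is a generic matrix in Case I and a generic symmetric matrix in Case II. The form $\Phi_{L_i}$ is its minor with rows $\nu\ge G_i(x)$ and columns $\nu\ge G_i'(x)$. By Lemma \ref{lem:det}, $\sum c_i\Phi_{L_i}=0$ with all $c_i\ne0$.

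The $G_i$ are distinct, and distinct minors of a generic matrix are independent. So Case I does not occur.

In Case II, give the entry $Y_{uv}$ the multidegree $\mathbf e_u+\mathbf e_v$. Each $\Phi_{L_i}$ is homogeneous. Its degree at $(x,\nu)$ is zero exactly when $\nu<\min(G_i(x),G_i'(x))$. Let $S_0$ index the terms with the same multidegree as $\Phi_{L_1}$. Then $\sum_{i\in S_0}c_i\Phi_{L_i}=0$, and $G_0=\min(G_i,G_i')$ is the same for all $i\in S_0$. Put
$$M=A(G_0-G),\qquad D=G-2G_0,\qquad E_i=G_i'-G_0.$$
Then $M^2(D)\cong K$, and for $i\in S_0$ the divisor $E_i$ is a half of $D$ with $L_i=M(E_i)$.

Apply \eqref{eq:schur} to the principal submatrix $\nu\ge G_0(x)$ of $Y$, with $Y_0$ the block $\nu\ge G(x)-G_0(x)$. A Schur complement of a generic symmetric matrix is again generic symmetric. So the $[E_i]$ with $i\in S_0$ are dependent. By Proposition \ref{prop:exist}, every dependent subfamily of these minors gives dependent Kummer points. Hence $S_0=\{1,\dots,\ell\}$, and the minors are minimally dependent.

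Lemma \ref{lem:comb} now gives $k\le\ell-1$. It also gives the remaining assertions, in view of the uniqueness of $(M,D)$. Indeed, if the subsets $Q\cup\{p\}$ of a Kronecker relation are all halves, then each $p$ is a simple point of $D$, so we have Gunning points. For the exceptional $6$-secants, take any pair of order $3$ with $D$ reduced. \qed

\section{Fibers of the Gauss map and multisecants of the theta divisor}\label{sec:gauss}

The first three results of this section hold on every curve. The lower bound in the lemma is the count used in \cite[Lemma 3.2]{ACSM}.

\begin{lemma}\label{lem:dim}
Let $\cT$ be an irreducible component of the variety of $(F,D)\in C_{g-1-k}\times C_{2k}$ with $2F+D\in|K|$. For its general point $(F,D)$,
$$k\le\dim\cT\le h^0((F+D)_{\rm red})-1\le k+h^0(F)-1.$$
\end{lemma}

\begin{proof}
The first inequality holds because $|K|$ is smooth of codimension $g-1$ in $C_{2g-2}$. The map $\cT\to|K|$ is finite. If a differential $\omega$ moves with constant multiplicities of zeros, then $\dot\omega/\omega$ has at most simple poles, located at those zeros. This gives the second inequality. The third is Riemann--Roch for $F+D\sim K-F$.
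\end{proof}

\begin{proposition}\label{prop:gun}
Let $L_i=M(Q+p_i)$ be Gunning points. They all lie on $\Theta$ if and only if $M(Q)$ is effective. Suppose that they do, and that one of them is smooth. Then $\G$ is constant on the smooth $L_i$ if and only if $M$ is effective. For $\ell=3$ this is always the case.
\end{proposition}

\begin{proof}
Put $N=M(Q)$, so that $KN^{-1}(-P)\cong M$. If $N$ is effective, so are the $L_i$. Suppose that all $L_i$ are effective and $N$ is not. Then $|KN^{-1}|$ is a single divisor, and it contains every $p_i$. So $M$ is effective, and hence so is $N$, a contradiction.

Write $N=\cO(F)$ with $F\ge0$. If some $L_i$ is smooth, then $h^0(F)=1$ and $|K-F|$ is a pencil. For smooth $L_i$, the divisor $\G(L_i)-F$ is the unique member through $p_i$. For singular $L_i$, the point $p_i$ is a base point. So $\G$ is constant exactly when one member contains $P$, that is, when $M$ is effective.

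For $\ell=3$, the point $Q$ is a base point of $|K+Q|$, which contains $2F+P$. As $Q$ is disjoint from $P$, we get $Q\le F$.
\end{proof}

\begin{proposition}\label{prop:nonconst}
For every $\ell\ge4$ there are $\ell$ Gunning points in $\Theta^{sm}$ on which $\G$ is not constant.
\end{proposition}

\begin{proof}
Every curve has a theta characteristic with $h^0=1$ \cite[IIIb, \S1]{M2}. Write it as $F_0+p_0$, and apply Lemma \ref{lem:dim} with $k=1$ to a component through $(F_0,2p_0)$. Its general point $(F,p_1+p_2)$ has $h^0(F+p_i)=1$ and $h^0((F+p_1+p_2)_{\rm red})\ge2$. Hence $p_1\ne p_2$, and neither lies in $F$.

Fix a general $Q$ of degree $\ell-2$, and put $P_0=p_1+p_2+Q$. Then $P_0$ is reduced and disjoint from $F$, and $h^0(F+p)=1$ for all $p\le P_0$. Consider
$$C_{g-2}\times C_\ell\to\Pic(C),\qquad(F^*,P)\mapsto\cO(2F^*+P).$$
It sends $(F,P_0)$ to $K(Q)$. It is submersive there even when one point $y$ of $Q$ is held fixed in $P$. Indeed, the cokernel of the differential is then dual to
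$$H^0(K-F-P_0+y)=H^0(F-Q+y),$$
which is zero because $Q-y$ is general and nonzero. So the fiber over $K(Q)$ is smooth at $(F,P_0)$, and each condition $y\le P$ cuts a hypersurface in it.

At a general nearby point $(F^*,P)$ of the fiber, $P$ is reduced, $Q$ is disjoint from $P$ and $F^*$, and $h^0(F^*+p)=1$ for all $p\le P$. The bundle $M=\cO(F^*-Q)$ is not effective, and Proposition \ref{prop:gun} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Suppose first that $M=\cO(F)$ with $F\ge0$. Then every $M(E)$ lies on $\Theta$, and every smooth one has Gauss image $2F+D\in\cB_{k+1}\subset\cB_\ell$. If $D$ is reduced, these points are balanced.

(1) Let $L$ be balanced with $\G(L)\in\cB_\ell$. Write $\G(L)=2F+D^*$ with $D^*$ reduced of degree at most $2\ell-2$. Then $L=\cO(F+E^*)$ for a half $E^*$ of $D^*$. By uniqueness, every $\ell$-secant through $L$ has pair $(\cO(F),D^*)$. With the previous paragraph, this proves everything except the dimension statement. For that, $(F,D^*)$ is the only point over $\G(L)$ of the variety in Lemma \ref{lem:dim}, and $h^0(F)=1$. So every component through it has dimension $k$.

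(2) Here $\deg D^*=2\ell-2$. Let $Q$ be $E^*$ minus one point, and let $P=D^*-Q$. The corresponding Gunning points include $L$, and they form an $\ell$-secant by Theorem \ref{thm:class}.

(3) This follows from Theorem \ref{thm:class}, Proposition \ref{prop:gun} and the first paragraph.

(4) For $\ell=3$, the divisor $P+Q$ is reduced, and $M$ is effective by Proposition \ref{prop:gun}. For $\ell\ge4$, the points of Proposition \ref{prop:nonconst} form an $\ell$-secant by Theorem \ref{thm:class}.
\end{proof}

\begin{rem}
Theorem \ref{thm:class} also describes the multisecants in $\Theta$ with $M$ not effective, for any $\ell$. In that case $H^0(M(D))$ is a $k$-dimensional subspace of $H^0(M(D)|_D)\cong\mathbb{C}^{2k}$. The point $M(E)$ lies on $\Theta$ exactly when the Pl\"ucker coordinate indexed by $D-E$ vanishes. We have not determined when $\G$ is constant on those that are not of Gunning type.
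\end{rem}

\section{Remarks about the gonality bound}\label{sec:rem}

The bound improves when $J(C)$ is simple. A nonzero $\beta$ in Lemma \ref{lem:end} is then an isogeny, so \eqref{eq:trace} and the inequality of the means give $2g\le3\tr\beta$. Theorem \ref{thm:mult} therefore holds if $g>36m^2$ and $\gon(C)\ge2m$. Consequently, for simple Jacobians, Theorems \ref{thm:class} and \ref{thm:gauss} hold if $g\ge(5\ell)^6$ and $\gon(C)\ge24\ell^3$.

In general, large genus alone is not enough.

\begin{proposition}\label{prop:ell}
Let $\ell\ge4$. There are curves of gonality $2\ell-4$ and arbitrarily large genus with a multisecant of at most $\ell$ points that is not of the form in Theorem \ref{thm:class}.
\end{proposition}

\begin{proof}
Let $\pi\colon C\to\overline C$ be a cover of degree $m=\ell-2$ of an elliptic curve with origin $o$. Assume that it has no intermediate cover and that $g$ is large. By the Castelnuovo--Severi inequality, $\gon(C)=2m$.

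Put $L_t=\kappa\otimes\pi^*\cO(t-o)$. The map $t\mapsto\Km(L_t)$ is given by a line bundle of degree $2m$ and factors through $\overline C/\pm1=\mathbb{P}^1$. So its image spans at most a $\mathbb{P}^m$, and $\ell$ general points $L_t$ contain a multisecant. Let $L_s$ and $L_t$ belong to it.

Suppose that they came from halves of a pair of order $k\le m+1$. Then $L_sL_t^{-1}$ or $L_sL_{-t}^{-1}$ would be $\cO(Z-Z')$, with $Z,Z'$ effective of degree at most $\lfloor k/2\rfloor<m$. Thus $\pi^*s+Z'\sim\pi^*(\pm t)+Z$. The degree is less than $2m$, so the two divisors are equal. This gives $\pi^*s\le Z$, which is impossible.
\end{proof}

\begin{que}
Does Theorem \ref{thm:class} hold whenever $\gon(C)\ge2\ell-3$?
\end{que}

\end{document}
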